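\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\ATT}{\bar A_{\rm TT}}

\begin{document}

\title{CTTR: A well-posed method to solve the initial data constraints for isolated matter of any amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The CTTK method of Aurrekoetxea, Clough and Lim aims to solve the ADM constraints without rescaling the matter, by treating the Hamiltonian constraint as an equation for the mean curvature $K$. We show that on asymptotically flat slices neither of its forms achieves this in general: the pure form violates the standard fall-off, and the hybrid form can have no solution at large amplitude. We introduce a scheme in which the extrinsic curvature contains a constant multiple $\lambda$ of the Schouten tensor, so that $K=\lambda R/4$. For unscaled sources on $\mathbb R^3$ of any amplitude, with non-negative energy density and no symmetry, we prove that for every sufficiently large $\lambda$ (i) there is a smooth solution with the standard fall-off, unique below a prescribed bound on the conformal factor, (ii) its metric is within $O(\lambda^{-2/3})$ of the flat one, a rate which is sharp, and (iii) a simple iteration converges to it geometrically.
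\end{abstract}

\section{Introduction}

Initial data in the ADM formulation consist of a spatial metric $\gamma_{ij}$, an extrinsic curvature $K_{ij}=-\frac12\mathcal L_n\gamma_{ij}$, and matter with energy density $\rho$ and momentum density $S_i$. With $G=c=1$ and $R$ the scalar curvature of $\gamma_{ij}$, they are subject to
\begin{equation}\label{constraints}
R+K^2-K_{ij}K^{ij}=16\pi\rho,\qquad D^j(K_{ij}-\gamma_{ij}K)=8\pi S_i .
\end{equation}

The Conformal Transverse-Traceless (CTT) method fixes $K$ and solves for a conformal factor $\psi$ \cite{York}. If the matter is not rescaled by powers of $\psi$, solutions typically exist only below a critical amplitude and are not unique there \cite{BMP,Walsh,BCG}. Rescaling changes the matter configuration, which is a drawback for fundamental fields. Aurrekoetxea, Clough and Lim \cite{CTTK} therefore proposed to fix $\psi$ and obtain $K$ algebraically. Their CTTK method and its hybrid variant have been extended to modified gravity \cite{Brady} and released in a public code \cite{GRTresna}. The evidence in \cite{CTTK} that the coupled equations can be solved is numerical.

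For asymptotically flat slices, the existence theorems in \cite{CIY,CIP,DIMM} require rescaled sources, smallness, or restrictions on $K$. Large data are better understood in spherical symmetry. Castillon and Nguyen-The \cite{CN} solve the radial conformal equations with a rescaled source, and also recover $K$ from a given radial $\psi$ under a positivity condition. Brady, Baumgarte and Clough \cite{BBC} numerically divide a radial source between intrinsic and extrinsic curvature, and find a limit to the share that the former can carry.

In this work we tie the two curvatures together by the condition $K=\lambda R/4$, where $\lambda$ is a constant length. The Bianchi identity then removes $K$ from the momentum constraint. The scheme is CTT on a maximal slice when $\lambda=0$, and formally CTTK when $\lambda\to\infty$. We call it the ``CTTR method''. For large finite $\lambda$ we prove existence, uniqueness and convergence for unscaled matter of arbitrary amplitude, with the standard fall-off and with proper lengths as close as desired to the prescribed ones. We know of no earlier scheme with these guarantees.

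Several ingredients are classical. That the gradient of a diffeomorphism invariant functional solves the vacuum momentum constraint underlies Hamilton--Jacobi theory \cite{Peres}, and a term linear in the Ricci tensor appears in its long wavelength expansion \cite{PSS}. Here that term is kept exactly, with a free coefficient. The resulting equation is related to the $\sigma_2$-Yamabe problem \cite{Viaclovsky} and to equations mixing $\sigma_1$ and $\sigma_2$ \cite{Krylov,GZ,CGH}. We borrow the concavity arguments of that subject, and Chen's test function for second derivatives \cite{Chen}.

Sec.~\ref{sec:fail} shows how the two forms of CTTK fail for isolated systems. Sec.~\ref{sec:method} sets out the new method and the main theorem, which is proved in Sec.~\ref{sec:proof}. We conclude in Sec.~\ref{sec:concl}. Function spaces and standard linear estimates are collected in Appendix~\ref{app}.

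\section{Uniqueness and existence of solutions}\label{sec:fail}

We work on $\mathbb R^3$ with $\gamma_{ij}=\psi^4\delta_{ij}$. The Laplacian $\Delta$, the norm $|\cdot|$ and $\tr$ are Euclidean, $r=|x|$ and $n=x/r$. In the CTT decomposition $K_{ij}=\psi^{-2}\bar A_{ij}+\frac13K\gamma_{ij}$, the constraints are
\begin{align}
8\Delta\psi&=\tfrac23\psi^5K^2-\psi^{-7}|\bar A|^2-16\pi\psi^5\rho,\label{cttH}\\
\partial_j\bar A_{ij}&=\tfrac23\psi^6\partial_iK+8\pi\psi^6S_i.\label{cttM}
\end{align}
An equation $\partial_j\bar A_{ij}=J_i$ is solved by $\bar A=\ATT+\T J$. Here $\ATT$ is a chosen transverse-traceless tensor and $\T J$ is the longitudinal solution whose vector potential $W_i$ vanishes at infinity (Appendix~\ref{app:vec}).

The pure CTTK method with $\psi=1$ sets $K^2=\frac32|\bar A|^2+24\pi\rho$ and takes one sign of the root. This is incompatible with the standard fall-off $K_{ij}=O(r^{-2})$.

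\begin{proposition}
Let $\psi=1$, $S_i=0$, $\rho\ge0$ and $\rho\not\equiv0$. Any $C^1$ solution with $K\geq0$ satisfies $\int_{|x|<r}K\ge cr^{3/2}$ for some $c>0$ and all large $r$.
\end{proposition}

\begin{proof}
Put $I(r)=\int_{|x|<r}K$, which is positive for large $r$. We have $|\bar A_{ij}n_in_j|\le\sqrt{2/3}\,|\bar A|\le\frac23K$. Contracting (\ref{cttM}) with $x^i$ and integrating gives
\[
2I=r\oint_{|x|=r}\big(\tfrac23K-\bar A_{ij}n_in_j\big)\le\tfrac43rI'.
\]
Hence $r^{-3/2}I$ is non-decreasing.
\end{proof}

The hybrid method of \cite{CTTK} sets $K^2=24\pi\rho$, leaving $-8\Delta\psi=\psi^{-7}|\bar A|^2$. For fixed $\bar A$ this equation has the sign required by the maximum principle. However, (\ref{cttM}) makes $\bar A$ of order $\psi^6K$, which restores a source of order $K^2\psi^5$. The next result shows that the effect is real.

Let $k(r)$ be smooth and non-increasing, with $k=1$ for $r\le\frac12$ and $k=0$ for $r\ge1$. Consider a massless scalar field with $\phi=0$ and momentum $\Pi=\kappa k/\sqrt{12\pi}$, so that $S_i=0$ and the hybrid method takes $K=\kappa k$.

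\begin{proposition}\label{prop:hybrid}
For any fixed smooth $\ATT$ and all sufficiently large $\kappa$, the hybrid CTTK equations have no positive solution with $\psi\to1$ at infinity, whether spherically symmetric or not.
\end{proposition}

\begin{proof}
The constants $c,C>0$ below do not depend on $\kappa$ or $\psi$. A solution is superharmonic, so $\psi\ge1$. Let $m=\psi(x_0)$ be its minimum over $r\le3$, and put
\[
\Theta=\int\psi^6|\partial K|\ge c\kappa m^6,\qquad B=\T\big(\tfrac23\psi^6\partial K\big).
\]
On the shell $\Omega=\{2<r<3\}$ the kernel of $\T$ gives $|B|\le C\Theta$. For $r>1$,
\[
\oint_{|x|=r}B_{ij}x^in^j=\tfrac23\int\psi^6x^i\partial_iK\le-\tfrac13\Theta,
\]
so $\int_\Omega|B|\ge\Theta/9$. These two bounds imply that $|B|\ge c\Theta$ on a set $E\subset\Omega$ of volume at least $c$. For large $\kappa$ the same holds for $\bar A=\ATT+B$.

The mean value inequality on the ball of radius $6$ about $x_0$ gives $\int_E\psi\le Cm$. By Jensen's inequality, $\int_E\psi^{-7}\ge cm^{-7}$. Therefore
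\[
m\ge\frac1{32\pi}\int_E\frac{\psi^{-7}|\bar A|^2}{|x-x_0|}\ge c\,\Theta^2m^{-7}\ge c\kappa^2m^5 .
\]
Since $m\ge1$, this bounds $\kappa$.
\end{proof}

\section{CTTR: A well-posed method to solve the ADM constraints}\label{sec:method}

Let $P_{ij}=R_{ij}-\frac14R\gamma_{ij}$ be the Schouten tensor. Its trace is $R/4$, and $P_{ij}-\frac14R\gamma_{ij}$ is the Einstein tensor, which is divergence free. For a constant $\lambda>0$ and a trace-free $\bar A_{ij}$ we set
\begin{equation}\label{ansatz}
\boxed{K_{ij}=\lambda P_{ij}+\psi^{-2}\bar A_{ij}.}
\end{equation}
This has two consequences:
\begin{itemize}
\item The mean curvature is $K=\lambda R/4$.
\item The first term drops out of the momentum constraint, which becomes $\partial_j\bar A_{ij}=8\pi\psi^6S_i$. The source $\partial_iK$ responsible for Proposition~\ref{prop:hybrid} is absent.
\end{itemize}
Let $A_{ij}$ be the full trace-free part of $K_{ij}$. The Hamiltonian constraint reads $\frac4\lambda K+\frac23K^2=A_{ij}A^{ij}+16\pi\rho$. For $\rho\ge0$ its two roots never meet, and only the larger can vanish at infinity. The constraints are thus
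\begin{equation}\label{system}
\boxed{
\begin{gathered}
\bar A=\ATT+\T(8\pi\psi^6S),\\
\frac\lambda4R=\sqrt{\frac9{\lambda^2}+\frac32A_{ij}A^{ij}+24\pi\rho}-\frac3\lambda .
\end{gathered}}
\end{equation}
Where the curvature is much larger than $\lambda^{-2}$, this is close to the CTTK formula for $K$. Where it is much smaller, it is close to the CTT equation for a maximal slice. Expanding rather than collapsing data follow by time reversal.

To write (\ref{system}) in Cartesian components, put $v=-2\ln\psi$. Then
\begin{equation}\label{schouten}
P=\partial^2v+\partial v\otimes\partial v-\tfrac12|\partial v|^2I .
\end{equation}
For a symmetric matrix $X$ with trace-free part $\mathring X$, and numbers $\eta>0$ and $f$, define
\[
\G(X,\eta,f)=\tr X+3\eta-\Sigma,\qquad \Sigma=\sqrt{\tfrac32|\mathring X|^2+9\eta^2+f^2}.
\]
Multiplied by $\psi^4$, the second equation of (\ref{system}) becomes
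\begin{equation}\label{frozen}
\G\big(\lambda P+a,\;e^{-2v}/\lambda,\;f\big)=0,\qquad v\to0\ \text{ as }r\to\infty,
\end{equation}
with the sources
\[
a=a[v]=\psi^{-2}\big(\ATT+\T(8\pi\psi^6S)\big),\qquad f=f[v]=\psi^4\sqrt{24\pi\rho}.
\]
In practice one starts from $v_0=0$. Given $v_n$, one solves the linear momentum constraint, forms $a[v_n]$ and $f[v_n]$, and solves the scalar equation (\ref{frozen}) for $v_{n+1}$ with these sources held fixed.

We now specify the free data. Fix a unit of length and let $s=\sqrt{1+r^2}$. We write $u=O_\infty(r^{-p})$ if $u$ is smooth and $|\partial^ku|\le C_ks^{-p-k}$ for every $k$. We take $\ATT=O_\infty(r^{-2})$ and finite sums
\begin{equation}\label{data}
\rho=\sum_l\rho_l(x)\psi^{p_l},\qquad S=\sum_lS_l(x)\psi^{q_l},\qquad \rho_l\ge0,\quad\rho_l,S_l=O_\infty(r^{-4}),
\end{equation}
with arbitrary real exponents. This covers unscaled fluid densities. It also covers any sufficiently decaying scalar field with $V\ge0$, where $\phi$ and $\Pi$ are themselves prescribed and
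\[
\rho=\tfrac12\Pi^2+V(\phi)+\tfrac12\psi^{-4}|\partial\phi|^2,\qquad S_i=-\Pi\,\partial_i\phi .
\]

Fix any $\Psi\ge2$. There is a constant $\Lambda\ge1$ such that, for all continuous conformal factors with values in $[1,\Psi]$,
\begin{equation}\label{Lambda}
\begin{gathered}
|a[v]|,\ |f[v]|\le\Lambda s^{-2},\\
|a[v]-a[v']|+|f[v]-f[v']|\le\Lambda s^{-2}\sup|v-v'|.
\end{gathered}
\end{equation}
For $a$ this follows from (\ref{T0}). For $f$ it holds because $\sqrt\rho$ is the length of the vector with entries $\sqrt{\rho_l}\,\psi^{p_l/2}$. The constant $\Lambda$ measures the amplitude of the data and may be arbitrarily large. We put $\mu=20\Lambda$.

\begin{theorem}
For any such free data and any $\lambda\ge10^6\mu^5$, the following hold.
\begin{enumerate}
\item[(i)] \emph{Existence.} The system (\ref{system}) has a smooth solution. It gives initial data satisfying (\ref{constraints}), with
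\[
\psi-1=O_\infty(r^{-1}),\qquad K_{ij}=O_\infty(r^{-2}),\qquad K=O_\infty(r^{-4}).
\]
\item[(ii)] \emph{Uniqueness.} It is the only $C^2$ solution with $0<\psi\le\Psi$ and $\psi\to1$ at infinity.
\item[(iii)] \emph{Control of the metric.} We have $0\le\ln\psi\le2\mu^{4/3}\lambda^{-2/3}$ everywhere, and the ADM energy satisfies $0\le M\le\mu^2$.
\item[(iv)] \emph{Convergence.} Each step of the iteration has exactly one solution. The iterates converge uniformly with all their derivatives, and
\[
\sup|v_{n+1}-v|\le24\mu^{4/3}\lambda^{-2/3}\sup|v_n-v| .
\]
\end{enumerate}
\end{theorem}

By (iii), proper lengths and matter densities approach their prescribed flat space values as $\lambda$ grows, while the energy remains bounded.

\section{Analytical validation}\label{sec:proof}

We first study (\ref{frozen}) for fixed sources. We call $(a,f)$ \emph{admissible} if $a$ is symmetric and trace-free and $|a|,|f|\le\Lambda s^{-2}$. Throughout, $\lambda\ge10^6\mu^5$.

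The function $\G$ is concave and homogeneous of degree one. It is non-decreasing in $\eta$. It is also increasing in $X$, because the eigenvalues of $\mathring X$ are bounded by $\sqrt{2/3}\,|\mathring X|$, so that
\begin{equation}\label{elliptic}
F=\frac{\partial\G}{\partial X}=I-\frac{3\mathring X}{2\Sigma}\ge\frac{9\eta^2}{2\Sigma^2}I,\qquad \tr F=3 .
\end{equation}
The equation is therefore elliptic, even in vacuum. If $\G=0$, then
\begin{equation}\label{cone}
\tr X\ge0,\qquad\sqrt{3/2}\,|\mathring X|\le\tr X+3\eta .
\end{equation}
With $\sigma_2(X)=\frac13(\tr X)^2-\frac12|\mathring X|^2$ we also have
\begin{equation}\label{square}
(\tr X+3\eta)^2-\Sigma^2=3\sigma_2(X)+6\eta\tr X-f^2 .
\end{equation}

\subsection{A barrier for all admissible sources}

\begin{lemma}\label{lem:barrier}
There is a smooth function $b$ with
\[
0<b\le\mu^2/s,\qquad\beta:=\sup b\le4\mu^{4/3}\lambda^{-2/3},
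\]
such that at every point
\[
\G\big(-\lambda\partial^2b-\lambda|\partial b|^2I+\chi,\;1/\lambda,\;g\big)>0
\]
for all trace-free $\chi$ and real $g$ with $|\chi|,|g|\le2\Lambda s^{-2}$.
\end{lemma}

\begin{proof}
Define $Y$, $t>0$ and $b$ by
\[
Y=\mu^2\big(2s^{-3}-s^{-7/2}\big),\qquad t^2+\frac{2t}\lambda=Y,\qquad b=\frac1\lambda\int_r^\infty t\,r\,dr=\frac1\lambda\int_s^\infty t\,s\,ds .
\]
From $t\le\sqrt Y$ and $t\le\lambda Y/2$, and then their weighted geometric mean,
\begin{equation}\label{tbounds}
t\le\sqrt2\,\mu s^{-3/2},\qquad t\le\lambda\mu^2s^{-3},\qquad t\le2^{1/6}\mu^{5/3}\lambda^{2/3}s^{-5/2}.
\end{equation}
The second bound gives $b\le\mu^2/s$. Using the first for $s\le(\lambda\mu)^{2/3}$ and the second beyond gives $\beta\le(2\sqrt2+1)\mu^{4/3}\lambda^{-2/3}$.

Let a prime denote $d/dr$. Since $dY/ds<0$ and $rY'=(r^2/s)\,dY/ds$,
\[
0\ge rY'\ge s\frac{dY}{ds}=-3Y+\tfrac12\mu^2s^{-7/2}.
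\]
As $rt'=rY'/(2t+2/\lambda)$, it follows that $-3t\le rt'\le0$. The matrix $X_0=-\lambda\partial^2b=tI+rt'\,n\otimes n$ therefore satisfies $0\le\tr X_0\le3t$, $|\mathring X_0|\le\sqrt6\,t$ and
\[
\sigma_2(X_0)+\frac2\lambda\tr X_0=3Y+rY'\ge\tfrac12\mu^2s^{-7/2}.
\]

Now put $X=X_0-eI+\chi$ with $e=\lambda|\partial b|^2=r^2t^2/\lambda$. Expanding,
\[
\sigma_2(X)+\frac2\lambda\tr X-\frac{g^2}3\ge\tfrac12\mu^2s^{-7/2}-\sqrt6\,t|\chi|-\frac{|\chi|^2}2-\frac{g^2}3-6e\Big(t+\frac1\lambda\Big).
\]
By the third bound in (\ref{tbounds}),
\[
6e\Big(t+\frac1\lambda\Big)\le\frac{6s^2tY}\lambda\le14\mu^2\Big(\frac{\mu^5}\lambda\Big)^{1/3}s^{-7/2}\le\frac{14}{100}\mu^2s^{-7/2}.
\]
Since $|\chi|,|g|\le\frac\mu{10}s^{-2}$, the right side of the previous inequality is at least
\[
\Big(\frac12-\frac{\sqrt{12}}{10}-\frac1{120}-\frac{14}{100}\Big)\mu^2s^{-7/2}>0 .
\]
By (\ref{square}), $|\tr X+3/\lambda|>\Sigma$. The function $\tr X+3/\lambda=\tr X_0-3e+3/\lambda$ thus never vanishes. It is positive near infinity, hence everywhere, and so $\G>0$.
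\end{proof}

Our assumption on $\lambda$ ensures in particular that $\beta<1/12$.

\subsection{Uniform bounds and contraction}

\begin{lemma}\label{lem:comparison}
Every $C^2$ solution of (\ref{frozen}) with admissible sources satisfies $-b\le v\le0$. If $v_1,v_2$ are solutions for admissible sources with $|a_1-a_2|+|f_1-f_2|\le\varepsilon s^{-2}$, then
\begin{equation}\label{contraction}
\sup|v_1-v_2|\le6\beta\varepsilon/\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{schouten}) and (\ref{cone}), $\Delta v\ge\frac12|\partial v|^2$. Hence $v\le0$ and $e^{-2v}/\lambda\ge1/\lambda$. At a negative minimum of $v+b$ we would have $\partial v=-\partial b$ and $\partial^2v\ge-\partial^2b$, so $P\ge-\partial^2b-|\partial b|^2I$. Monotonicity and Lemma~\ref{lem:barrier} would then give $\G>0$. This proves the first claim.

For the second we use $w=e^v$, for which
\[
wP=Q[w]:=\partial^2w-\frac{|\partial w|^2}{2w}I .
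\]
The operator $Q$ is concave, since $|p|^2/w$ is convex in $(p,w)$. Multiplying (\ref{frozen}) by $w_i=e^{v_i}$ gives
\[
\G_i:=\G\big(\lambda Q[w_i]+w_ia_i,\;1/(\lambda w_i),\;w_if_i\big)=0 .
\]
Let $\underline w=1-b-\beta$. Since $1-b\le w_i\le1$ and $\underline w\ge\frac12$,
\[
\beta\le w_i-\underline w\le2\beta,\qquad Q[\underline w]\ge-\partial^2b-|\partial b|^2I .
\]

Set $\theta=\sup\,(w_1-w_2)/(w_1-\underline w)$, and suppose that $\theta>0$ and $\theta\ge2\varepsilon/\Lambda$. The supremum is attained at some point $x_0$, because $w_1-w_2\to0$ at infinity, and $\theta<1$ because $w_2>\underline w$. The function $(1-\theta)w_1+\theta\underline w$ touches $w_2$ from below at $x_0$. At that point, therefore, $0<w_1-w_2\le2\beta\theta$ and
\[
Q[w_2]\ge(1-\theta)Q[w_1]+\theta Q[\underline w],\qquad\frac1{w_2}\ge\frac{1-\theta}{w_1}+\theta .
\]
Define $\chi$ and $g$ at $x_0$ by
\[
w_2a_2=(1-\theta)w_1a_1+\theta\chi,\qquad w_2f_2=(1-\theta)w_1f_1+\theta g .
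\]
Then $\chi=w_1a_1+\theta^{-1}\big(w_2(a_2-a_1)-(w_1-w_2)a_1\big)$, so
\[
s^2|\chi|\le\Lambda+\varepsilon/\theta+2\beta\Lambda\le2\Lambda,
\]
and the same bound holds for $g$. Monotonicity, concavity and Lemma~\ref{lem:barrier} give
\[
0=\G_2\ge(1-\theta)\G_1+\theta\,\G\big(\lambda Q[\underline w]+\chi,\;1/\lambda,\;g\big)>0,
\]
a contradiction. Hence $\theta\le2\varepsilon/\Lambda$ and $w_1-w_2\le4\beta\varepsilon/\Lambda$. Exchanging the two solutions and using $w_i\ge1-\beta$ yields (\ref{contraction}).
\end{proof}

\subsection{Second derivatives}

In this subsection and the next two, constants may depend on $\lambda$ and $\Lambda$. The norms $\|\cdot\|_{C^k}$ are unweighted. The weighted H\"older spaces $\C^k_p$, with norms $\|\cdot\|_{k,p}$ and local norms $|\cdot|_{k;x}$ on balls $B_x$, are defined in Appendix~\ref{app:spaces}.

\begin{lemma}\label{lem:C2}
If $v\in\C^2_{1/2}$ is a smooth solution of (\ref{frozen}) with admissible sources, then
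\[
\|v\|_{C^2}\le C\big(1+\|a\|_{C^2}+\|f^2\|_{C^2}\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Following \cite{Chen}, let $H=\Delta v+|\partial v|^2$. From $\Delta v\ge\frac12|\partial v|^2$ we obtain
\[
|\partial v|^2\le H\le3\Delta v,\qquad H^2\le27|\partial^2v|^2 .
\]
By (\ref{cone}), also $|\partial^2v|\le C(1+H)$. It therefore suffices to bound $H$. It is non-negative and vanishes at infinity, so it attains its maximum.

Let $\D=\Delta+2v_k\partial_k$, where subscripts on $v$ and $H$ denote derivatives. Then $\D v_i=H_i$ and $\D v_{ij}=H_{ij}-2v_{ik}v_{jk}$. Substituting in (\ref{schouten}),
\[
\D P_{ij}=H_{ij}+v_iH_j+v_jH_i-\big(v_kH_k+|\partial^2v|^2\big)\delta_{ij}.
\]
At the maximum of $H$ this gives $\D P\le-|\partial^2v|^2I$.

Put $X=\lambda P+a$, $\eta=e^{-2v}/\lambda$ and $q=\sqrt{9\eta^2+f^2}$. The equation reads
\[
\tr X+3\eta-\big(\tfrac32|\mathring X|^2+q^2\big)^{1/2}=0,
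\]
and its left side is concave in $(X,\eta,q)$. Applying $\D$ gives
\[
0\le F_{ij}\D X_{ij}+3\D\eta-(q/\Sigma)\D q .
\]
At the maximum of $H$, (\ref{elliptic}) then implies
\[
3\lambda|\partial^2v|^2\le3|\D a|+3|\D\eta|+|\D q| .
\]
Since $1/\lambda\le\eta\le2/\lambda$ and $|f|\le\Lambda$, both $\eta$ and $q$ are functions of $(v,f^2)$ with bounded first and second derivatives. The right side is thus at most
\[
C\big(H+|\partial^2a|+|\partial a|^2+|\partial^2f^2|+|\partial f^2|^2\big).
\]
Landau's inequality (\ref{landau}) now gives $H^2\le C\big(H+\|a\|_{C^2}+\|f^2\|_{C^2}\big)$ at the maximum, and the lemma follows.
\end{proof}

\subsection{Solution with fixed sources}

\begin{lemma}\label{lem:exist}
If $(a,f)$ is admissible, $a=O_\infty(r^{-2})$ and $f^2=O_\infty(r^{-4})$, then (\ref{frozen}) has a unique solution, and $v=O_\infty(r^{-1})$. For each $k\ge0$, the norm $\|v\|_{k+2,1}$ is bounded in terms of $\|a\|_{C^2}$, $\|f^2\|_{C^2}$, $\|a\|_{k,2}$ and $\|f^2\|_{k,4}$.
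\end{lemma}

\begin{proof}
Uniqueness is (\ref{contraction}) with $\varepsilon=0$. By (\ref{square}), equation (\ref{frozen}) implies
\begin{equation}\label{poly}
\mathcal E(v):=\Delta v-\tfrac12|\partial v|^2-\tfrac16e^{2v}\big(f^2-3\sigma_2(\lambda P+a)\big)=0 .
\end{equation}
Conversely, a solution $v\in\C^2_{1/2}$ of (\ref{poly}) solves (\ref{frozen}). Indeed $\tr X+3\eta=\pm\Sigma$ never vanishes and is positive near infinity.

\emph{Estimates.} Let $v\in\C^2_{1/2}$ be a solution. It is smooth by elliptic regularity. Lemma~\ref{lem:C2} and (\ref{elliptic}) make the equation uniformly elliptic. The Evans--Krylov theorem on unit balls, followed by the Schauder estimate for the differentiated equation, bounds $\|v\|_{C^3}$. Interpolating with $|v|\le\mu^2/s$ gives
\[
|P|\le Cs^{-1/3},\qquad|v|_{0;x}\le C .
\]
Put $N=\|v\|_{2,1/2}$. By (\ref{tame}),
\[
|\partial v\otimes\partial v|_{0;x}\le CNs^{-7/2},\qquad|P|_{0;x}\le CNs^{-5/2}.
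\]
Now $\sigma_2$ is quadratic, and $|\sigma_2(P)|_{0;x}\le C\,|P|_{0;x}\sup_{B_x}|P|$. Expanding $\sigma_2(\lambda P+a)$ in (\ref{poly}) therefore gives
\[
s^{5/2}|\Delta v|_{0;x}\le C\big(1+Ns^{-1/3}\big).
\]
For $s\le s_0$ the left side is also at most a constant $C(s_0)$, by the $C^3$ bound. Hence
\[
N\le C\|\Delta v\|_{0,5/2}\le C(s_0)+CNs_0^{-1/3},
\]
and choosing $s_0$ large bounds $N$.

Returning to (\ref{poly}), we find that $\|\Delta v\|_{0,3}$ is bounded. The interior Schauder estimate and $|v|\le\mu^2/s$ then bound $\|v\|_{2,1}$. The rescaled functions $y\mapsto s(x)\,v(x+s(x)y/2)$ are thus bounded in $C^{2,1/2}$. By (\ref{poly}) they solve uniformly elliptic equations whose dependence on $y$ is controlled by $\|a\|_{k,2}$ and $\|f^2\|_{k,4}$. Differentiating and applying the Schauder estimate $k$ times bounds $\|v\|_{k+2,1}$.

\emph{Existence.} Consider the admissible sources $(\tau a,\tau f)$ for $0\le\tau\le1$, and the set of $\tau$ for which there is a solution in $\C^2_{1/2}$. It contains $\tau=0$, where $v=0$. It is closed by the estimates just proved.

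To see that it is open, note that $\mathcal E$ is a smooth map from $\C^2_{1/2}$ to $\C^0_{5/2}$, depending smoothly on $\tau$. Its linearisation at a solution is asymptotic to $\Delta$, and so is Fredholm of index zero (Appendix~\ref{app:spaces}). It is also a positive multiple of the linearisation of (\ref{frozen}). The latter is elliptic, with zeroth order coefficient $-2\eta\,\partial\G/\partial\eta\le0$. The maximum principle shows that the kernel is trivial, and the implicit function theorem applies. Thus there is a solution for $\tau=1$.
\end{proof}

\subsection{Proof of the theorem}

Suppose that $v_n=O_\infty(r^{-1})$ and $-b\le v_n\le0$, as is true for $v_0=0$. Then $1\le\psi_n\le e^{\beta/2}<\Psi$. By (\ref{Lambda}) and (\ref{Tk}), the sources $a_n=a[v_n]$ and $f_n=f[v_n]$ satisfy the hypotheses of Lemma~\ref{lem:exist}. So $v_{n+1}$ exists, is unique, and has the same two properties. By (\ref{Lambda}) and (\ref{contraction}),
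\[
\sup|v_{n+1}-v_n|\le6\beta\sup|v_n-v_{n-1}|,\qquad6\beta<\tfrac12 .
\]
The iterates therefore converge uniformly to some $v$ with $-b\le v\le0$.

Next we bound their derivatives. Since $\T$ commutes with differentiation, (\ref{T0}) and (\ref{landau}) give
\[
\|a_n\|_{C^2}+\|f_n^2\|_{C^2}\le C\big(1+\|v_n\|_{C^2}\big).
\]
Lemma~\ref{lem:C2} then yields $\|v_{n+1}\|_{C^2}\le C(1+\|v_n\|_{C^2})^{1/2}$, so these norms are bounded independently of $n$. Together with $|v_n|\le\mu^2/s$, this bounds $\|v_n\|_{0,0}$.

A uniform bound on $\|v_n\|_{k,0}$ bounds $\|a_n\|_{k,2}$ and $\|f_n^2\|_{k,4}$, by (\ref{data}) and (\ref{Tk}). It therefore bounds $\|v_{n+1}\|_{k+2,1}$, by Lemma~\ref{lem:exist}. By induction all the norms $\|v_n\|_{k,1}$ are bounded independently of $n$. Hence $v=O_\infty(r^{-1})$, the derivatives converge by interpolation, and $v$ solves (\ref{system}).

From (\ref{ansatz}) we get $K_{ij}=O_\infty(r^{-2})$. The Hamiltonian constraint then gives $R=O_\infty(r^{-4})$, and the same decay for $K=\lambda R/4$. This proves (i). Applying (\ref{Lambda}) and (\ref{contraction}) to $v_{n+1}$ and $v$ proves (iv).

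Let $v'$ be any solution as in (ii). Equation (\ref{system}) gives $R\ge0$, so its conformal factor is superharmonic and at least $1$. Thus (\ref{Lambda}) applies, and (\ref{contraction}) gives $\sup|v-v'|\le6\beta\sup|v-v'|$. Hence $v'=v$.

Finally, $0\le\ln\psi\le\beta/2$. Since $-8\Delta\psi=R\psi^5$ is non-negative and $O(r^{-4})$, we have $\psi=1+M/2r+o(1/r)$, where $M\ge0$ is the ADM energy. Comparing with $v\ge-\mu^2/s$ gives $M\le\mu^2$, which proves (iii). \qed

The solution also depends continuously on the free data. Suppose that two data sets share the constant $\Lambda$, and that at equal $\psi$ their sources satisfy $|a_1-a_2|+|f_1-f_2|\le\varepsilon s^{-2}$. Then (\ref{Lambda}) and (\ref{contraction}) give $\sup|v_1-v_2|\le12\beta\varepsilon/\Lambda$.

\subsection{A spherical ball of matter}

This example shows that the rate in (iii) is sharp and that the method reaches the strong field regime. Take $S_i=0$, $\ATT=0$ and a density $\rho(r)\not\equiv0$ supported in $r\le r_0$. By uniqueness the solution is spherically symmetric, and the superharmonic function $\psi$ is non-increasing in $r$.

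Let $\varrho=r\psi^2$ be the areal radius, $\ell$ the proper radial distance and $z=1-(d\varrho/d\ell)^2$. The tangential eigenvalue of $K^i{}_j$ is $\lambda z/2\varrho^2$. The Misner--Sharp mass \cite{MS} therefore obeys
\begin{equation}\label{MS}
2m=\varrho z+\frac{\lambda^2z^2}{4\varrho},\qquad dm=4\pi\varrho^2\rho\,d\varrho .
\end{equation}
As long as $d\varrho/d\ell>0$, we have $z\ge0$ and $m$ is bounded independently of $\lambda$. The first equation then gives $z\le(2m/\lambda)^{2/3}$. For large $\lambda$ it follows that $d\varrho/d\ell$ stays close to $1$ everywhere. Outside the matter $m=M$, and $M\to\int\rho\,d^3x$ as $\lambda\to\infty$.

Put $L=(\lambda^2M)^{1/3}$. For $L\le\varrho\le2L$, (\ref{MS}) gives $z\ge c(M/\lambda)^{2/3}$. Since
\[
-\frac{d\ln\psi^2}{d\ln\varrho}=\frac1{\sqrt{1-z}}-1\ge\frac z2,
\]
we conclude that $\ln\psi(0)\ge c(M/\lambda)^{2/3}$. The exponent $2/3$ cannot be improved.

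Spheres with $\varrho<2m$ are trapped. If $2\int\rho\,d^3x>r_0$, then for large $\lambda$ the vacuum region contains such spheres, although the metric is uniformly close to flat.

\section{Conclusions}\label{sec:concl}

The CTTK idea of letting the extrinsic curvature carry the matter can be made well posed for isolated systems. The pure form keeps the metric fixed but loses the standard fall-off, and the hybrid form can lose existence. Adding $\lambda P_{ij}$ to the extrinsic curvature retains both the fall-off and existence at any amplitude, and changes the metric by an amount that can be made arbitrarily small. The cost is that the equation for $\psi$ is fully nonlinear, although it is scalar, concave and elliptic.

The theorem concerns conformally flat slices of topology $\mathbb R^3$. It allows trapped surfaces but does not cover black hole punctures or periodic boundaries. Uniqueness is asserted below the chosen bound $\Psi$, and we do not exclude a distant strong field branch of the kind found in \cite{BMP,BCG}. The threshold on $\lambda$ is sufficient and has not been optimised. We have not implemented the method numerically. Since the Bianchi identity holds for every metric, the ansatz (\ref{ansatz}) also applies to punctures and to general conformal classes, where its solvability remains open.

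\appendix
\section{Linear theory}\label{app}

\subsection{Weighted spaces}\label{app:spaces}

Let $B_x$ be the ball of radius $s(x)/2$ about $x$, on which $s$ is comparable to $s(x)$. Let $|u|_{k;x}$ be the $C^{k,1/2}$ norm of $y\mapsto u(x+s(x)y/2)$ on the unit ball. The space $\C^k_p$ has the norm $\|u\|_{k,p}=\sup_xs(x)^p|u|_{k;x}$. The usual interpolation inequalities give
\begin{gather}
\sup|\partial u|^2\le C\sup|u|\,\sup|\partial^2u|,\label{landau}\\
|\partial u\otimes\partial u|_{0;x}\le Cs^{-2}\,|u|_{2;x}\sup_{B_x}|u| .\label{tame}
\end{gather}

The map $\Delta:\C^2_{1/2}\to\C^0_{5/2}$ is an isomorphism. An elliptic operator $\Delta+c^{ij}\partial_i\partial_j+c^i\partial_i+c$, with $c^{ij}\in\C^0_\epsilon$, $c^i\in\C^0_{1+\epsilon}$ and $c\in\C^0_{2+\epsilon}$ for some $\epsilon>0$, is Fredholm of index zero between the same spaces \cite{Bartnik,Lee}.

We use the Evans--Krylov theorem in the form of \cite[Theorem 17.14]{GT}. Let $u\in C^4$ solve $\Phi(x,u,\partial u,\partial^2u)=0$ in a ball, where $\Phi$ is $C^2$, concave in its last argument and uniformly elliptic along $u$. Then $u$ is bounded in $C^{2,\alpha}$ on smaller balls for some $\alpha>0$. The bound depends on the ellipticity constants, on $\|u\|_{C^2}$ and on the first two derivatives of $\Phi$.

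\subsection{Solving the vector Laplacian}\label{app:vec}

For $J=O(s^{-4})$, the only solution of $\Delta W_i+\frac13\partial_i\partial_jW_j=J_i$ that vanishes at infinity is the superposition of Bowen--York solutions \cite{BY}
\[
W_i(x)=-\frac1{32\pi}\int\frac{7\delta_{ij}+e_ie_j}{|x-y|}J_j(y)\,d^3y,\qquad e=\frac{x-y}{|x-y|}.
\]
We set $(\T J)_{ij}=\partial_iW_j+\partial_jW_i-\frac23\delta_{ij}\partial_kW_k$. This is a convolution with a kernel bounded by $C|x-y|^{-2}$. Splitting the integrals at $|y|=|x|/2$ gives
\begin{equation}\label{T0}
s|W|+s^2|\T J|\le C\sup\big(s^4|J|\big).
\end{equation}
Interior Schauder estimates on the balls $B_x$ then give
\begin{equation}\label{Tk}
\|\T J\|_{k,2}\le C_k\|J\|_{k,4}.
\end{equation}

\end{document}
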